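\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=16.5cm, textheight=24cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\rank}{rank}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
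\newcommand{\SD}{\mathfrak{S}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\Ahat}{\widehat{A}}

\begin{document}

\title{Semidualizing complexes over monomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a local ring defined by monomials in the variables, or more generally
in a regular sequence of a Gorenstein local ring. We classify its semidualizing
complexes: they correspond to the sets of non-Gorenstein connected components of
the monomial ideal. In particular, their number is a power of two and reflexivity
orders them as a Boolean lattice. This answers questions of Gerko, of
Sather-Wagstaff, and of Frankild, Sather-Wagstaff and Taylor for all monomial
rings, in every characteristic and without Cohen--Macaulay assumptions.
The proof makes a semidualizing complex equivariant under the torus and then
bounds the weights in its resolution.
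\end{abstract}
{\small \textbf{MSC classes:} 13D09, 13F55, 13D07}

\section{Introduction}

A complex $C$ with finitely generated total homology over a Noetherian local
ring $R$ is \emph{semidualizing} if the homothety map $R\to\RHom_R(C,C)$ is an
isomorphism. The ring itself and its dualizing complex are examples, but it is
hard to tell whether a given ring has any others. Semidualizing modules were
introduced by Foxby, Vasconcelos and Golod~\cite{Foxby,Vasconcelos,Golod}, and
the complexes by Avramov--Foxby~\cite{AF} and Christensen~\cite{Christensen}.
We write $\SD(R)$ for the set of semidualizing complexes up to isomorphism and
shift.

Nasseh and Sather-Wagstaff~\cite{NS} proved that $\SD(R)$ is finite. Their
argument does not describe the set. Explicit descriptions have come mainly from
two sources. For determinantal rings and their relatives one searches the
divisor class group~\cite{SWdivisor,SSS}. For fiber products and similar rings
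one shows that vanishing of $\Tor$ forces finite projective dimension, which
leaves room for at most two semidualizing complexes~\cite{NSfiber,AINS}; see
Remark~\ref{rmk:previous}. Rings defined by monomials are usually not domains,
and they may have many semidualizing complexes, so neither approach covers them.

In this paper we determine $\SD(R)$ for every monomial ring $R$. For these rings
we thereby answer the following questions, raised in~\cite{SWlower},
\cite{Gerko} and~\cite[Question~1.2(c)]{FST} respectively.

\begin{question}\label{que:main}
Let $R$ be a local ring.
\begin{enumerate}[(1)]
\item Is the cardinality of $\SD(R)$ a power of two?
\item Is the relation ``$B$ is $C$-reflexive'' transitive on $\SD(R)$?
\item If $B,C\in\SD(R)$ and $\Ext^i_R(B,C)=0$ for $i\gg0$, is $B$ necessarily
$C$-reflexive?
\end{enumerate}
\end{question}

Let $I$ be a proper monomial ideal in the variables $x_1,\ldots,x_n$. Form a graph
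on its minimal generators by joining two of them when they have a common
variable. The connected components of this graph generate ideals
$I_1,\ldots,I_r$ in disjoint sets of variables, which we call the
\emph{components} of $I$. Given a field $\kk$, we number them so that
\begin{equation}\label{eq:numbering}
\kk[x_1,\ldots,x_n]/I_j \text{ is not Gorenstein}\iff j\leq s.
\end{equation}
Let $Q$ be a local ring with residue field $\kk$ and let $f=f_1,\ldots,f_n$ be a
regular sequence in its maximal ideal. The basic case is
$Q=\kk[x_1,\ldots,x_n]_{(x_1,\ldots,x_n)}$ and $f_i=x_i$. For
$T\subset\{1,\ldots,r\}$ put $I_T=\sum_{j\in T}I_j$ and
\begin{equation}\label{eq:CT}
R=Q/I(f),\qquad R_T=Q/I_T(f),\qquad C_T=R\Lt_{R_T}\RHom_Q(R_T,Q).
\end{equation}
When $Q$ is Gorenstein, $C_T$ is the dualizing complex of $R_T$, extended to $R$.
Our main result says that nothing else occurs.

\begin{theorem}[Theorem~\ref{thm:main} and Corollary~\ref{cor:modules}]\label{thm:intro}
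Suppose that $Q$ is Gorenstein.
\begin{enumerate}[(1)]
\item Every semidualizing $R$-complex is, up to shift, isomorphic to $C_T$ for
exactly one subset $T\subset\{1,\ldots,s\}$. Thus $\SD(R)$ has $2^s$ elements.
\item The complex $C_T$ is a shifted module if and only if
$\kk[x_1,\ldots,x_n]/I_j$ is Cohen--Macaulay for all $j\in T$. Thus the number of
semidualizing $R$-modules is also a power of two.
\end{enumerate}
\end{theorem}

For instance, if a simplicial complex is not a join, then the local ring of its
Stanley--Reisner ring at the origin has no semidualizing complexes besides itself
and its dualizing complex. Theorem~\ref{thm:main} also treats an arbitrary
complete local ring $Q$, for which $\SD(R)$ is the product of $\SD(Q)$ and the set
of subsets of $\{1,\ldots,s\}$. The relations between the complexes $C_T$ are as
simple as possible.

\begin{corollary}[Corollary~\ref{cor:order}]\label{cor:intro}
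Suppose that $Q$ is Gorenstein and let $T,U\subset\{1,\ldots,s\}$. Then
\[
T\subset U\iff C_T\text{ is }C_U\text{-reflexive}\iff
\Ext^i_R(C_T,C_U)=0\text{ for }i\gg0.
\]
\end{corollary}

So all three parts of Question~\ref{que:main} have positive answers for monomial
rings. Taking $T=\{1,\ldots,s\}$ and $U=\emptyset$, we also see that a monomial
ring with dualizing complex $D$ is Gorenstein once $\Ext^i_R(D,R)=0$ for $i\gg0$;
compare~\cite{ABS}.

The proof rests on the action of the torus. Polarization reduces the problem to
a Stanley--Reisner ring, and finiteness of $\SD(R)$ implies that a semidualizing
complex $C$ is multigraded. Let $C^\dagger=\RHom(C,D)$, so that
$C\Lt C^\dagger\simeq D$. We then study this factorization one variable at a time:
\begin{itemize}\setlength{\itemsep}{0pt}
\item duality reverses weights, which forces $C$ and $C^\dagger$ to be squarefree;
\item the Poincar\'e series of a squarefree complex has degree at most one in a
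suitable parameter, so no variable occurs in the resolutions of both $C$ and
$C^\dagger$;
\item the same degree bound shows that the variables occurring in the resolution
of $C$ split off as a factor of a join.
\end{itemize}

We do not answer Question~\ref{que:main} for arbitrary local rings. Even for
affine semigroup rings, which also carry a large torus action, the bound on
weights used here is not available.

\begin{question}
What are the semidualizing modules over a normal affine semigroup ring?
\end{question}

Section~\ref{sec:prelims} collects the facts about semidualizing complexes that
we need. We construct the grading in Section~\ref{sec:torus} and analyse weights
in Section~\ref{sec:weights}. The results above are proved in
Section~\ref{sec:classification}, and Section~\ref{sec:examples} is devoted to
examples.

\section{Preliminaries}\label{sec:prelims}

All rings are commutative and Noetherian. A complex is \emph{finite} if its
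total homology is finitely generated. Its \emph{amplitude} is the difference
between the largest and the smallest degree in which it has homology. The
definition of a semidualizing complex makes sense over any ring, and the
property descends along faithfully flat maps. A finite complex $B$ is
\emph{$C$-reflexive} if $\RHom(B,C)$ is finite and the biduality map
$B\to\RHom(\RHom(B,C),C)$ is an isomorphism.

We use the following known results, in which $B$ and $C$ are semidualizing
complexes over a ring $P$. Items~\ref{F:base}--\ref{F:gor} are gathered
in~\cite[2.9 and 2.11]{FST}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:finite} If $P$ is local, then $\SD(P)$ is
finite~\cite[Theorem~A]{NS}.
\item\label{F:base} Let $P\to P'$ be a local homomorphism of finite flat
dimension. Then $P'\Lt_PC$ is semidualizing and has the same amplitude as
$C$~\cite[5.7]{Christensen}. If $P'\Lt_PB\simeq P'\Lt_PC$, then
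$B\simeq C$~\cite[1.10]{FS}.
\item\label{F:dual} If $D$ is a dualizing complex, then $C^\dagger=\RHom_P(C,D)$
is semidualizing, and the natural maps $C\to C^{\dagger\dagger}$ and
$C\Lt_PC^\dagger\to D$ are isomorphisms~\cite[2.12]{Christensen},
\cite[3.1]{FS}.
\item\label{F:cancel} If $B\Lt_PC$ is semidualizing, then $C$ is
$(B\Lt_PC)$-reflexive and $\RHom_P(C,B\Lt_PC)\simeq B$~\cite[3.1]{FS}.
\item\label{F:gor} If $P$ is local and Gorenstein, then $C$ is a shift of
$P$~\cite[8.6]{Christensen}.
\item\label{F:cobase} If $P\to N$ is a surjection of local rings and $N$ has
finite projective dimension over $P$, then $\RHom_P(N,C)$ is semidualizing over
$N$~\cite[6.1]{Christensen}.
\end{enumerate}

Let $N$ be a quotient ring of $P$ of finite projective dimension. For every
$P$-complex $Y$ there is a natural isomorphism of $N$-complexes
\begin{equation}\label{eq:evaluation}
\RHom_P(N,P)\Lt_PY\simeq\RHom_P(N,Y).
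\end{equation}
If $P'$ is a $P$-algebra with $\Tor^P_{>0}(N,P')=0$ and $N'=N\otimes_PP'$, there
is a natural isomorphism of $N'$-complexes
\begin{equation}\label{eq:basechange}
N'\Lt_N\RHom_P(N,P)\simeq\RHom_{P'}(N',P').
\end{equation}
In both cases one checks that the natural map is a quasi-isomorphism by
replacing $N$ with a finite projective resolution over $P$.

The next lemma is well known, see~\cite{Yoshino,FS}. We include the short proof.

\begin{lemma}\label{lem:lifting}
Let $P$ be a complete local ring and let $P'$ be its quotient by a regular
sequence. Then base change is a bijection $\SD(P)\to\SD(P')$.
\end{lemma}
\begin{proof}
The map is defined and injective by~\ref{F:base}. For surjectivity we may assume
that $P'=P/(y)$. Let $(F,\partial)$ be the minimal free resolution of a
semidualizing $P'$-complex $C$. Suppose that it has been lifted to a complex of
free modules over $P/(y^j)$, and lift the differential to a map
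$\tilde\partial$ over $P/(y^{j+1})$. Then $\tilde\partial^2=y^j\eta$ for a chain
map $\eta\colon F\to F$ of degree $-2$. Since $\Ext^2_{P'}(C,C)=0$, we have
$\eta=\partial h+h\partial$ for some $h$, and $\tilde\partial-y^jh$ is a
differential. In the limit we obtain a complex $\tilde F$ of free $P$-modules
lifting $F$. As $H_i(\tilde F)/yH_i(\tilde F)$ embeds in $H_i(F)$, the complex
$\tilde F$ is finite by Nakayama's lemma. The cone of its homothety map has
finitely generated homology in each degree and becomes acyclic after applying
$P'\Lt_P(-)$. Hence this cone is acyclic.
\end{proof}

We turn to the rings in~\eqref{eq:CT}, with $Q$ an arbitrary local ring. The
module $\ZZ[x]/I$ has a finite filtration whose quotients are of the form
$\ZZ[x]/(x_i\mid i\in\sigma)$. Every subsequence of $f$ is regular, so
$\Tor^{\ZZ[x]}_{>0}(\ZZ[x]/I,Q)=0$. Therefore the Taylor resolution of $\ZZ[x]/I$
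specializes to a finite free resolution of $R$ over $Q$, as shown
in~\cite{Taylor}. For disjoint $T$ and $U$, the Taylor complex of $I_{T\cup U}$
is the tensor product of those of $I_T$ and $I_U$, so
\begin{equation}\label{eq:independent}
R_{T\cup U}\simeq R_T\Lt_QR_U.
\end{equation}
In particular $R_{T\cup U}$ has finite projective dimension over $R_T$. We write
$T^c=\{1,\ldots,r\}\setminus T$.

\begin{lemma}\label{lem:CT}
Let $T,U\subset\{1,\ldots,r\}$.
\begin{enumerate}[(1)]
\item\label{it:cobase} We have $C_T\simeq\RHom_{R_{T^c}}(R,R_{T^c})$.
\item\label{it:product} If $T\cap U=\emptyset$, then
$C_{T\cup U}\simeq C_T\Lt_RC_U$.
\item\label{it:semidualizing} If $E$ is semidualizing over $Q$, then
$C_T\Lt_QE$ is semidualizing over $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~\ref{it:cobase} is~\eqref{eq:basechange} for the map $Q\to R_{T^c}$, which
applies by~\eqref{eq:independent}. For~\ref{it:product} put $X=(T\cup U)^c$ and
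$Y=\RHom_{R_X}(R_{T^c},R_X)$. By~\ref{it:cobase}, adjunction
and~\eqref{eq:evaluation},
\[
C_{T\cup U}\simeq\RHom_{R_{T^c}}(R,Y)\simeq C_T\Lt_R(R\Lt_{R_{T^c}}Y).
\]
The last factor is $C_U$, by~\eqref{eq:basechange} for the map $R_X\to R_{U^c}$.
Finally, $C_T\Lt_QE\simeq\RHom_{R_{T^c}}(R,R_{T^c}\Lt_QE)$
by~\eqref{eq:evaluation}, so~\ref{it:semidualizing} follows from~\ref{F:base}
and~\ref{F:cobase}.
\end{proof}

\section{The torus action}\label{sec:torus}

We fix notation that stays in force until the end of the proof of
Theorem~\ref{thm:SR}. Let $(Q,\qq,\kk)$ be a complete local ring, $V$ a finite
set, and $S=Q[x_v\mid v\in V]$. Let $I\subset S$ be a proper squarefree monomial
ideal and let $\Delta$ be the corresponding simplicial complex, so that
\[
A=Q[\Delta]=S/I.
\]
This ring is $\ZZ^V$-graded, with $\deg x_v=e_v$ and $A_0=Q$. Put
$\mm=\qq A+(x_v\mid v\in V)$ and let $\Ahat$ be the $\mm$-adic completion. For
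$W\subset V$ we write $e_W=\sum_{v\in W}e_v$, and $\Delta_W$ for the complex of
faces contained in $W$. The ring $Q[\Delta_W]$ is the subring of $A$ spanned by
the monomials in the variables from $W$.

Throughout, \emph{graded} means $\ZZ^V$-graded. Nakayama's lemma holds for
finitely generated graded $A$-modules and the ideal $\mm$. So every finite
graded complex has a minimal graded free resolution, unique up to isomorphism.
We refer to the elements of a homogeneous basis of this resolution as its
\emph{generators}. A tensor product of minimal complexes is minimal.

That rigid objects can be graded is a familiar principle, see for
example~\cite{KMV}. We need a version for complexes which is valid in every
characteristic.

\begin{proposition}\label{prop:graded}
Suppose that $\kk$ is algebraically closed and is not algebraic over a finite
field. Then every semidualizing $\Ahat$-complex is isomorphic to
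$\Ahat\otimes_AC$ for a graded semidualizing $A$-complex $C$.
\end{proposition}
\begin{proof}
The group $\kk^*$ has infinite rank. Choose units $c_v\in Q$, for $v\in V$, whose
residues $\bar c_v\in\kk^*$ are multiplicatively independent. The
$Q$-automorphism $\sigma$ of $\Ahat$ given by $x_v\mapsto c_vx_v$ permutes the set
$\SD(\Ahat)$, which is finite by~\ref{F:finite}. After replacing the $c_v$ by a
common power, we may assume that this permutation is trivial. Let $(F,\partial)$
be the minimal free resolution of a semidualizing $\Ahat$-complex. The minimal
complexes $F$ and $\sigma^*F$ are isomorphic up to shift, and they begin in the
same degree. Hence there is a bijective chain map $\varphi\colon F\to F$ with
$\varphi(am)=\sigma(a)\varphi(m)$ for $a\in\Ahat$ and $m\in F$.

Each $F_i/\mm^jF_i$ is a $Q$-module of finite length on which $\varphi$ acts as a
$Q$-linear automorphism. It is therefore the direct sum, over $\lambda\in\kk^*$,
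of the submodules on which $\varphi-\tilde\lambda$ is nilpotent, where
$\tilde\lambda\in Q$ is any lift of $\lambda$. The projections onto these summands
are compatible as $j$ varies. In the limit they give continuous $Q$-linear
projections $\pi_\lambda\colon F_i\to F_i$, whose images we denote by
$F_i(\lambda)$. From $\varphi\partial=\partial\varphi$ and
$\varphi x^\alpha=c^\alpha x^\alpha\varphi$ we get
\[
\partial F_i(\lambda)\subset F_{i-1}(\lambda),\qquad
x^\alpha F_i(\lambda)\subset F_i(\bar c^{\,\alpha}\lambda).
\]
The images of the $F_i(\lambda)$ span $F_i/\mm F_i$. So we may choose a basis of
each $F_i$ in which every element $b$ lies in some $F_i(\lambda_b)$.

Write $\partial b=\sum q_{b',\alpha}x^\alpha b'$ with $q_{b',\alpha}\in Q$, where
$b'$ runs over the basis of $F_{i-1}$ and $x^\alpha$ over the non-zero monomials
of $A$. Applying $\pi_{\lambda_b}$, we find that $q_{b',\alpha}=0$ unless
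$\lambda_b=\bar c^{\,\alpha}\lambda_{b'}$. Choose representatives for the cosets
of the subgroup $\{\bar c^{\,\alpha}\mid\alpha\in\ZZ^V\}\simeq\ZZ^V$ of $\kk^*$,
and define $\deg b\in\ZZ^V$ by requiring that
$\lambda_b\bar c^{\,-\deg b}$ be a representative. Then $q_{b',\alpha}=0$ unless
$\alpha=\deg b-\deg b'$. Thus $F=\Ahat\otimes_AC$ for a complex $C$ of graded free
$A$-modules.

A finitely generated graded $A$-module vanishes if its completion does. Applying
this to the homology of $C$, and then to the homology of the cone of the
homothety map, we see that $C$ is finite and semidualizing.
\end{proof}

\section{Weights and Poincar\'e series}\label{sec:weights}

For $v\in V$, the \emph{$v$-weight} of a homogeneous element is the $v$-th
coordinate of its degree. Let $M$ be a finite graded $A$-complex and let
\[
K(x_v;M)=\operatorname{cone}\bigl(x_v\colon M(-e_v)\to M\bigr)
\simeq M\Lt_SS/(x_v).
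\]
The homology of this complex is finitely generated over $S/(x_v)$, so it involves
only finitely many $v$-weights. We say that $M$ is \emph{squarefree} if, for every
$v$, these weights lie in $\{0,1\}$. Equivalently, for every $v$ the module $H(M)$
vanishes in negative $v$-weights, and $x_v$ maps its part of $v$-weight $w$
bijectively onto its part of $v$-weight $w+1$ for all $w\geq1$. For modules over
a field this notion is due to Yanagawa~\cite{Yanagawa}. The module $Q[\Gamma]$ is
squarefree for every subcomplex $\Gamma\subset\Delta$.

For $M\not\simeq0$ let $a_v(M)$ be the smallest $v$-weight occurring in $H(M)$.
It is also the smallest $v$-weight in the homology of $K(x_v;M)$, and the smallest
$v$-weight of a generator of the minimal resolution of $M$. The last description
shows that
\begin{equation}\label{eq:additive}
a_v(M\Lt_AN)=a_v(M)+a_v(N)
\end{equation}
whenever the three complexes are finite and non-zero. For a squarefree complex
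$M$ we define
\[
V(M)=\{v\in V\mid\text{the minimal resolution of $M$ has a generator of positive
$v$-weight}\}.
\]

Fix $v\in V$ for the moment, and say \emph{weight} for $v$-weight. Let $A^0$ be
the subring of $A$ of weight zero and let $J=\{a\in A^0\mid ax_v=0\}$. Since $I$
is squarefree, the part of $A$ of weight $w\geq1$ is $x_v^w\cdot A^0/J$. The ideal
$J$ is non-zero exactly when $x_v$ divides a minimal generator of $I$. Put
\[
\gamma=z^2\sum_i\dim_\kk\Tor^{A^0}_i(J,\kk)\,z^i.
\]
Let $F$ be a bounded below minimal complex of graded free modules of finite
rank, whose generators have weights bounded below. We write $p_w\in\ZZ((z))$ for
the series counting its generators of weight $w$ by homological degree, and
\[
P_F=\sum_wp_wt^w\in\ZZ((z))((t)).
\]
If $F$ represents $M$, we also write $P_M$. Clearly $P_{M\Lt N}=P_MP_N$. The
following lemma is a one-variable relative of the rationality theorems of
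Backelin and Lescot~\cite{Backelin,Lescot}.

\begin{lemma}\label{lem:poincare}
If $M$ is a finite graded complex, then $(1-\gamma t)P_M$ is a Laurent polynomial
in $t$. If $M$ is squarefree, then
\[
P_M=p_0+p_1u,\qquad\text{where }u=\frac{t}{1-\gamma t}.
\]
\end{lemma}
\begin{proof}
Let $F$ be the minimal resolution of $M$. Decompose $F/x_vF=\bigoplus_wF^w$ by
weight. Each $F^w$ is a minimal complex of free $A^0$-modules, with a basis given
by the generators of $F$ of weight $w$. Let $F_{(w)}$ be the part of $F$ of weight
$w$ and consider the map of $A^0$-complexes
\begin{equation}\label{eq:multiplication}
x_v\colon F_{(w)}\to F_{(w+1)}.
\end{equation}
Its cokernel is $F^{w+1}$. Its kernel consists of the $J$-linear combinations of
the generators of weight $w$, and it projects isomorphically onto the subcomplex
$JF^w=J\otimes_{A^0}F^w$ of $F^w$. If~\eqref{eq:multiplication} is a
quasi-isomorphism, then its cokernel is isomorphic to its kernel shifted by two:
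\[
F^{w+1}\simeq(J\Lt_{A^0}F^w)[2]
\]
in the derived category of $A^0$. Applying $\kk\Lt_{A^0}(-)$ gives
$p_{w+1}=\gamma p_w$.

For finite $M$ the map~\eqref{eq:multiplication} is a quasi-isomorphism for all
$w\gg0$. For squarefree $M$ it is a quasi-isomorphism for all $w\geq1$, and
$p_w=0$ for $w<0$. Both claims follow.
\end{proof}

\begin{proposition}\label{prop:disjoint}
Let $M$ and $N$ be squarefree complexes and let $v\in V(M)\cap V(N)$. Then
$M\Lt_AN$ is not squarefree. If $x_v$ divides a minimal generator of $I$, then
$M\Lt_AN$ is not even finite.
\end{proposition}
\begin{proof}
Write $P_M=p_0+p_1u$ and $P_N=q_0+q_1u$ as in Lemma~\ref{lem:poincare}. The
assumption on $v$ means that $p_1$ and $q_1$ are non-zero. We have
\[
(1-\gamma t)P_MP_N=p_0q_0(1-\gamma t)+(p_0q_1+p_1q_0)t
+p_1q_1\sum_{w\geq2}\gamma^{w-2}t^w.
\]
The coefficient of $t^2$ is non-zero, so $M\Lt_AN$ is not squarefree by
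Lemma~\ref{lem:poincare}. If $J\neq0$, then $\gamma\neq0$ and the right-hand side
is not a Laurent polynomial in $t$. By the same lemma, $M\Lt_AN$ is not finite.
\end{proof}

A second application of Proposition~\ref{prop:disjoint} shows that the set $V(M)$
is severely restricted.

\begin{proposition}\label{prop:join}
Let $M$ be a squarefree complex and let $W=V(M)$. Then $\Delta$ is the join of
$\Delta_W$ and $\Delta_{V\setminus W}$. Equivalently, no minimal generator of $I$
involves both a variable from $W$ and a variable outside $W$.
\end{proposition}
\begin{proof}
The generators of the minimal resolution $F$ of $M$ have degrees in $\ZZ^W$, so
its differential has entries in $A_W=Q[\Delta_W]$. Thus $F=F_W\otimes_{A_W}A$ for
a minimal complex $F_W$ over $A_W$.

Let $G\subset V\setminus W$ be a face of $\Delta$ and put
$\Gamma=\{\tau\subset W\mid\tau\cup G\in\Delta\}$. We have to prove that
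$\Gamma=\Delta_W$. The part of $A$ which has degree $e_G$ in the variables outside
$W$ is isomorphic to $Q[\Gamma]$ as an $A_W$-module. The corresponding part of $F$
is $F_W\otimes_{A_W}Q[\Gamma]$. Its homology is the corresponding part of $H(M)$,
so it is a finite squarefree complex over $A_W$. For the empty face this shows
that $F_W$ itself is squarefree, and $V(F_W)=W$ by construction.

We apply Proposition~\ref{prop:disjoint} over $A_W$ to $F_W$ and $Q[\Gamma]$, and
obtain $V(Q[\Gamma])=\emptyset$. So all generators of the minimal
$A_W$-resolution of $Q[\Gamma]$ have degree zero. In particular the kernel of
$A_W\to Q[\Gamma]$ is generated in degree zero. This map is bijective in degree
zero, so its kernel vanishes and $\Gamma=\Delta_W$.
\end{proof}

\section{The classification}\label{sec:classification}

We keep the notation of Section~\ref{sec:torus} and assume in addition that every
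variable divides a minimal generator of $I$. Then $V$ is the disjoint union of the
sets $V_1,\ldots,V_r$ of variables of the components $I_1,\ldots,I_r$, which we
number as in~\eqref{eq:numbering}.

Formula~\eqref{eq:CT}, applied to the ring $S$ and its variables, defines graded
$A$-complexes $C_T$. Parts~\ref{it:cobase} and~\ref{it:product} of
Lemma~\ref{lem:CT} hold for them with the same proof. Their completions
$\widehat C_T=\Ahat\otimes_AC_T$ are the complexes~\eqref{eq:CT} for the local ring
$Q[[x_v\mid v\in V]]$. These are semidualizing, hence so are the $C_T$. By flat
base change, $C_T$ is extended from a graded complex over $Q[\Delta_W]$, where
$W=\bigcup_{j\in T}V_j$.

Let $D_Q$ be a dualizing complex of $Q$, placed in multidegree zero. We normalize
the graded dualizing complex of $A$ as
\[
D=\RHom_S\bigl(A,\,S(-e_V)\otimes_QD_Q\bigr)
\]
and write $M^\dagger=\RHom_A(M,D)$.

\begin{proposition}\label{prop:squarefree}
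Let $C$ be a graded semidualizing $A$-complex. After a shift of the grading of
$C$, both $C$ and $C^\dagger$ are squarefree.
\end{proposition}
\begin{proof}
Fix $v\in V$ and put $\bar S=S/(x_v)$. For a finite graded complex $M$ we have
$M^\dagger\simeq\RHom_S(M,S(-e_V)\otimes_QD_Q)$, and therefore
\[
K(x_v;M^\dagger)\simeq
\RHom_{\bar S}\bigl(K(x_v;M),\,\bar S(-e_V)\otimes_QD_Q\bigr).
\]
The complex $\bar S(-e_V)\otimes_QD_Q$ is dualizing for $\bar S$ and is
concentrated in $v$-weight one. Hence a $v$-weight $w$ occurs in the homology of
$K(x_v;M)$ if and only if $1-w$ occurs in the homology of $K(x_v;M^\dagger)$.

For $M=A$ the weights which occur are exactly $0$ and $1$, because $J\neq0$. It
follows that $a_v(D)=0$. Shift the grading so that $a_v(C)=0$ for all $v$.
By~\ref{F:dual} and~\eqref{eq:additive} we get $a_v(C^\dagger)=0$. So every
$v$-weight $w$ in the homology of $K(x_v;C)$ satisfies both $w\geq0$ and
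$1-w\geq0$. This proves the claim for $C$ and for $C^\dagger$.
\end{proof}

\begin{proposition}\label{prop:gradedclassification}
Up to a shift of the grading, every graded semidualizing $A$-complex $C$ is
isomorphic to $C_T\Lt_QE$ for a subset $T\subset\{1,\ldots,r\}$ and a
semidualizing $Q$-complex $E$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:squarefree} we may assume that $C$ and $C^\dagger$ are
squarefree. Put $W=V(C)$ and $W'=V\setminus W$. By Proposition~\ref{prop:join} we
have $W=\bigcup_{j\in T}V_j$ for some $T$, and
\[
A=Q[\Delta_W]\otimes_QA',\qquad\text{where }A'=Q[\Delta_{W'}].
\]
The complex $C\Lt_AC^\dagger\simeq D$ is finite, so
Proposition~\ref{prop:disjoint} gives $V(C^\dagger)\subset W'$. Consequently
$C^\dagger\simeq A\otimes_{A'}B$ for a $\ZZ^{W'}$-graded $A'$-complex $B$. The ring
$A$ is free over $A'$, so $B$ is semidualizing. Let $D'$ be the dualizing complex
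of $A'$, normalized like $D$, and let $B^*=\RHom_{A'}(B,D')$. This complex is
semidualizing by~\ref{F:dual}.

Consider the ring $P=S/I_{T^c}=A'[x_v\mid v\in W]$. Flat base change and
adjunction give $D\simeq\RHom_P(A,P(-e_W)\otimes_{A'}D')$. Using adjunction again,
then~\eqref{eq:evaluation} and Lemma~\ref{lem:CT}\ref{it:cobase}, we obtain
\[
C\simeq\RHom_A(A\otimes_{A'}B,D)
\simeq\RHom_P\bigl(A,P(-e_W)\otimes_{A'}B^*\bigr)
\simeq C_T(-e_W)\Lt_{A'}B^*.
\]
So the minimal resolution of $C$ is the tensor product of those of $C_T(-e_W)$ and
of $B^*$. The generators of the first factor have degrees in $\ZZ^W$ and those of
the second have degrees in $\ZZ^{W'}$. The generators for $C$ have degrees in
$\ZZ^W$, by the definition of $W$. Therefore all generators for $B^*$ have degree
zero, that is, $B^*\simeq A'\otimes_QE$ for a $Q$-complex $E$. Since $A'$ is free
over $Q$, the complex $E$ is semidualizing.
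\end{proof}

To tell the complexes $C_T\Lt_QE$ apart, we restrict them to the rings
$\Lambda_j=\kk[\Delta_{V_j}]$. We regard $\Lambda_j$ as the quotient of $A$ by
$\qq$ and the variables outside $V_j$.

\begin{lemma}\label{lem:components}
If $j>s$, then $C_{\{j\}}$ is a shift of $A$. If $j\leq s$, if $E\in\SD(Q)$, and if
$F$ is the minimal resolution of $C_T\Lt_QE$, then the differential of
$\Lambda_j\otimes_AF$ is non-zero if and only if $j\in T$.
\end{lemma}
\begin{proof}
Let $G$ be the minimal resolution of $C_{\{j\}}$. It is extended from
$Q[\Delta_{V_j}]$, and by~\eqref{eq:basechange}, applied to reduction modulo
$\qq$, the complex $\Lambda_j\otimes_AG$ is the minimal resolution of a dualizing
complex of $\Lambda_j$. If $j>s$, then this complex has rank one, hence so does
$G$. If $j\leq s$, then its differential is non-zero. Indeed, otherwise a shift of
$\Lambda_j$ would be a direct summand of a dualizing complex, and $\Lambda_j$ would
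be Gorenstein.

The minimal resolution $G'$ of $C_{T\setminus\{j\}}\Lt_QE$ is extended from
$Q[\Delta_{V\setminus V_j}]$, and the map from this ring to $\Lambda_j$ factors
through $\kk$. So $\Lambda_j\otimes_AG'$ is a non-zero complex with zero
differential. By Lemma~\ref{lem:CT}\ref{it:product} we have $F\simeq G\otimes_AG'$
if $j\in T$, and $F=G'$ otherwise. The claim follows.
\end{proof}

\begin{theorem}\label{thm:SR}
The map $(E,T)\mapsto\widehat C_T\Lt_QE$ is a bijection
\[
\SD(Q)\times\bigl\{\text{subsets of }\{1,\ldots,s\}\bigr\}\to\SD(\Ahat).
\]
\end{theorem}
\begin{proof}
The map is well defined by~\ref{F:base} and
Lemma~\ref{lem:CT}\ref{it:semidualizing}. Let $C=\widehat C_T\Lt_QE$. By
Lemma~\ref{lem:components}, the minimal resolution of $C$ determines $T$.
By~\ref{F:cancel} we have $\RHom_{\Ahat}(\widehat C_T,C)\simeq\Ahat\otimes_QE$, so
\begin{equation}\label{eq:recover}
E\simeq Q\Lt_{\Ahat}\RHom_{\Ahat}(\widehat C_T,C),
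\end{equation}
where $\Ahat\to Q$ sends the variables to zero. Hence the map is injective.

To prove surjectivity, choose a flat local homomorphism $Q\to Q'$, where $Q'$ is
complete and its residue field is algebraically closed and not algebraic over a
finite field; see~\cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. Let $\Ahat'$ be the
completion of $Q'[\Delta]$. It is faithfully flat over $\Ahat$. The
numbering~\eqref{eq:numbering} is not affected by the extension of the residue
field, and the formation of $\widehat C_T$ commutes with this base change.

Let $C$ be a semidualizing $\Ahat$-complex. By Propositions~\ref{prop:graded}
and~\ref{prop:gradedclassification},
\[
\Ahat'\otimes_{\Ahat}C\simeq(\Ahat'\otimes_{\Ahat}\widehat C_T)\Lt_{Q'}E'
\]
for some $T$ and some semidualizing $Q'$-complex $E'$. By
Lemmas~\ref{lem:CT}\ref{it:product} and~\ref{lem:components}, we may take
$T\subset\{1,\ldots,s\}$. Define a $Q$-complex $E$ by
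formula~\eqref{eq:recover}. Flat base change and~\eqref{eq:recover} over $Q'$ give
$Q'\otimes_QE\simeq E'$, so $E$ is semidualizing. The semidualizing complexes $C$
and $\widehat C_T\Lt_QE$ become isomorphic over $\Ahat'$. By~\ref{F:base} they are
isomorphic.
\end{proof}

We return to the setting of the introduction, where $I$ is any proper monomial
ideal, $f$ is a regular sequence in $Q$, and $R=Q/I(f)$. Passing to the
polarization in order to study semidualizing modules is an idea of Cooper and
Sather-Wagstaff~\cite{CS}.

\begin{theorem}\label{thm:main}
Suppose that the local ring $Q$ is complete or Gorenstein. Then the map
$(E,T)\mapsto C_T\Lt_QE$ is a bijection
\[
\SD(Q)\times\bigl\{\text{subsets of }\{1,\ldots,s\}\bigr\}\to\SD(R).
\]
In particular, if $Q$ is Gorenstein, then $\SD(R)$ consists of the $2^s$ complexes
$C_T$ with $T\subset\{1,\ldots,s\}$.
\end{theorem}
\begin{proof}
Suppose first that $Q$ is complete. Let $\tilde I$ be the polarization of $I$,
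obtained by replacing each minimal generator $\prod_ix_i^{a_i}$ with
$\prod_i\prod_{l=1}^{a_i}y_{il}$. We use only those variables $y_{il}$ which occur
in these generators. Two generators of $I$ have a common variable if and only if
their polarizations do, so the components of $\tilde I$ are
$\tilde I_1,\ldots,\tilde I_r$. Put $\Ahat=Q[[y]]/\tilde I$.

Consider the map $Q[[y]]\to Q$ sending $y_{il}$ to $f_i$. Polarization commutes with
least common multiples, so this map takes the Taylor complex of $\tilde I_T$ to
that of $I_T(f)$, which is a resolution of $R_T$. Thus, for every $T$,
\begin{equation}\label{eq:polarization}
\bigl(Q[[y]]/\tilde I_T\bigr)\Lt_{Q[[y]]}Q\simeq R_T.
\end{equation}
In other words, the elements $y_{il}-f_i$ form a regular sequence on
$Q[[y]]/\tilde I_T$, with quotient $R_T$. The same observation for the ring
$\kk[[x]]$ and its variables shows that $\kk[y]/\tilde I_j$ is Gorenstein, or
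Cohen--Macaulay, if and only if $\kk[x]/I_j$ is. So the
numberings~\eqref{eq:numbering} for $I$ and $\tilde I$ agree.

By Lemma~\ref{lem:lifting}, base change is a bijection $\SD(\Ahat)\to\SD(R)$.
By~\eqref{eq:polarization} and~\eqref{eq:basechange} it sends $\widehat C_T\Lt_QE$
to $C_T\Lt_QE$. The claim now follows from Theorem~\ref{thm:SR}.

If $Q$ is Gorenstein, then so is its completion, and by~\ref{F:gor} each of these
rings has one semidualizing complex up to shift. By the complete case,
$\SD(\widehat R)$ consists of the completions of the complexes $C_T$ with
$T\subset\{1,\ldots,s\}$, and these are distinct. The map
$\SD(R)\to\SD(\widehat R)$ is injective by~\ref{F:base}, which finishes the proof.
\end{proof}

\begin{corollary}\label{cor:modules}
Suppose that $Q$ is Gorenstein. Then $C_T$ is a shifted module if and only if
$\kk[x]/I_j$ is Cohen--Macaulay for all $j\in T$. The number of semidualizing
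$R$-modules is $2^c$, where $c$ is the number of indices $j$ such that
$\kk[x]/I_j$ is Cohen--Macaulay but not Gorenstein.
\end{corollary}
\begin{proof}
We may assume that $Q$ is complete. By~\ref{F:base}, applied to $R_T\to R$, the
complex $C_T$ has the same amplitude as the dualizing complex $\RHom_Q(R_T,Q)$ of
$R_T$. This amplitude is zero if and only if $R_T$ is Cohen--Macaulay.
By~\eqref{eq:polarization}, this holds if and only if $Q[[y]]/\tilde I_T$ is
Cohen--Macaulay. The latter ring is flat over $Q$ with closed fiber
$\kk[[y]]/\tilde I_T$. Since the ideals $\tilde I_j$ involve disjoint sets of
variables, the fiber is Cohen--Macaulay if and only if $\kk[y]/\tilde I_j$, or
equivalently $\kk[x]/I_j$, is Cohen--Macaulay for all $j\in T$. The count follows
from Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:order}
Suppose that $Q$ is Gorenstein and let $T,U\subset\{1,\ldots,s\}$.
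\begin{enumerate}[(1)]
\item\label{it:tor} We have $\Tor_i^R(C_T,C_U)=0$ for $i\gg0$ if and only if
$T\cap U=\emptyset$.
\item\label{it:ext} We have $\Ext^i_R(C_T,C_U)=0$ for $i\gg0$ if and only if
$T\subset U$, if and only if $C_T$ is $C_U$-reflexive.
\end{enumerate}
\end{corollary}
\begin{proof}
If $T\cap U=\emptyset$, then $C_T\Lt_RC_U\simeq C_{T\cup U}$ is finite. Conversely,
suppose that $C_T\Lt_RC_U$ is finite and that $j\in T\cap U$. We may assume that $Q$
is complete. Let $A=Q[y]/\tilde I$ be as in the proof of Theorem~\ref{thm:main}.
Since $R$ is the quotient of $\Ahat$ by a regular sequence, Nakayama's lemma shows
that the corresponding tensor product over $\Ahat$ is finite. So the graded
complex $C_T\Lt_AC_U$ is finite as well.

By Lemma~\ref{lem:components}, the differential of the minimal resolution of
$C_{\{j\}}$ over $A$ has a non-zero entry involving some variable $v\in V_j$. So
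this resolution has two generators of different $v$-weights. By
Lemma~\ref{lem:CT}\ref{it:product} the same is true for $C_T$ and for $C_U$. Shift
their gradings so that they are squarefree, as in
Proposition~\ref{prop:squarefree}. Then $v\in V(C_T)\cap V(C_U)$, which contradicts
Proposition~\ref{prop:disjoint}. This proves~\ref{it:tor}.

If $T\subset U$, then $C_U\simeq C_T\Lt_RC_{U\setminus T}$, so $C_T$ is
$C_U$-reflexive by~\ref{F:cancel}. Reflexivity implies that $\RHom_R(C_T,C_U)$ is
finite. Suppose finally that this complex is finite. Up to shift,
$D=C_{\{1,\ldots,s\}}$ is isomorphic to $\RHom_Q(R,Q)$, so it is dualizing for $R$.
By~\ref{F:cancel} we have $\RHom_R(C_U,D)\simeq C_{U'}$, where
$U'=\{1,\ldots,s\}\setminus U$. As $D$ has finite injective dimension, the
evaluation map is an isomorphism
\[
C_T\Lt_R\RHom_R(C_U,D)\simeq\RHom_R\bigl(\RHom_R(C_T,C_U),D\bigr),
\]
see~\cite[2.6]{FST}. The right-hand side is finite, so $T\cap U'=\emptyset$
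by~\ref{it:tor}. Thus $T\subset U$.
\end{proof}

\section{Examples}\label{sec:examples}

In the first three examples $Q$ is a polynomial ring over $\kk$, localized at the
origin, and $f$ is the sequence of its variables.

\begin{example}
Let $I$ be the edge ideal of a graph $G$ without isolated vertices. The components
of $I$ are the edge ideals of the connected components of $G$. If $G$ is
connected, then $R$ and its dualizing complex are the only semidualizing
complexes. If moreover $R$ is not Cohen--Macaulay, as for the path with two edges,
then every semidualizing $R$-module is free.
\end{example}

\begin{example}
Suppose that $R$ is Artinian. An Artinian monomial algebra is Gorenstein exactly
when its ideal is generated by powers of the variables. So the Gorenstein
components of $I$ are the principal ones, and $R$ has exactly $2^s$ semidualizing
modules, where $s$ is the number of non-principal components. The answer does not
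depend on $\kk$. For
\[
I=(x,y)^2+(z,w)^2
\]
we get four modules. Adding the single generator $xz$ makes the ideal connected
and leaves two.
\end{example}

\begin{example}
In general the answer depends on the characteristic. Let $\Delta$ be the
triangulation of the real projective plane with six vertices. Its ideal is
generated by ten squarefree cubics in six variables, so it is connected. The
$h$-vector is $(1,3,6)$, so the ring is never Gorenstein, and it is
Cohen--Macaulay if and only if $\operatorname{char}\kk\neq2$. Hence there are
always two semidualizing complexes. There are two semidualizing modules if
$\operatorname{char}\kk\neq2$, and only one if $\operatorname{char}\kk=2$.
\end{example}

\begin{example}
Theorem~\ref{thm:main} does not require $R$ to contain a field. Let
$Q=\ZZ_p[[y,z,w]]$ and let $f_1,\ldots,f_4$ be any system of parameters, for
instance $p,y,z,w$. The Artinian ring
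\[
Q/\bigl((f_1,f_2)^a+(f_3,f_4)^b\bigr),\qquad a,b\geq2,
\]
has exactly four semidualizing modules.
\end{example}

\begin{remark}\label{rmk:previous}
We compare Theorem~\ref{thm:intro} with earlier results. The construction of the
complexes $C_T$ is not new. Extending a dualizing complex along a map of finite
flat dimension is the classical source of non-trivial examples,
see~\cite{Christensen}, and tensor products were used to bound the size of
$\SD(R)$ from below in~\cite{Altmann}. Our contribution is that the list is
complete. For Cohen--Macaulay monomial rings, Cooper and
Sather-Wagstaff~\cite{CS} proved that a semidualizing module has the same
Hilbert--Samuel multiplicities as the ring, without classifying the modules.
The bound $|\SD(R)|\leq2$ was known for fiber products over the residue
field~\cite{NSfiber}, which include the Stanley--Reisner rings of disconnected
complexes, and more generally for the Tor-friendly rings of~\cite{AINS}, which
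include Golod rings. Complete classifications were known for generic
determinantal rings~\cite{SWdivisor} and for ladder determinantal rings of
$2\times2$ minors~\cite{SSS}.
\end{remark}

\end{document}
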